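\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\floatstyle{ruled}
\newfloat{algorithm}{htbp}{loa}
\floatname{algorithm}{Algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wtO}{\widetilde O}

\title{A Push--Relabel Cut Query Protocol for Directed Reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of deciding whether $t$ is reachable from $s$ in an
unweighted $n$-vertex digraph that can be examined only by asking how many
arcs leave a chosen set of vertices. Fleischmann, Mukhopadhyay and Sanyal
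recently proved that $\wtO(n^{5/3})$ such queries suffice for a zero-error
randomised algorithm. Their proof combines optimistic mirror descent,
dependent rounding and blocking flows.

We give a short, self-contained proof of their theorem. The algorithm is
push--relabel with excess scaling, stopped at height $n^{2/3}$ and finished
with ordinary augmenting paths. Two observations let it run in the query
model. One binary search pushes flow out of a vertex along any number of
unknown arcs, and inspecting one random recipient of each push keeps adequate
track of where the flow has gone.

The algorithm makes $O(n^{5/3}\log^3 n)$ queries and handles $2$-cycles
directly. The contribution is the simplicity of the argument; the exponent is
unchanged.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Submodular function minimisation.}
A submodular function on $n$ elements can be minimised with $\wtO(n^2)$
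evaluations~\cite{Jia21}, while the known lower bounds are only about linear.
Cut functions of graphs are the standard test case for this gap. For a
digraph, even deciding whether the minimum $s$--$t$ cut is zero is
interesting. This is the reachability problem.

\paragraph{Graph cut queries.}
In the model of Rubinstein, Schramm and Weinberg~\cite{RSW18}, an algorithm
names a vertex set, is told the value of its cut, and pays only for these
queries. In an undirected graph, binary search finds a new neighbour of a
vertex, so connectivity takes $O(n\log n)$ queries. In a digraph the same
search finds an arc but cannot tell which way it points, since reversing a
directed cycle changes no cut value.

Polynomial savings over $n^2$ came in 2026. For acyclic digraphs, Khanna,
Putterman and Song~\cite{KPS26} obtained $O(n\log^3n)$ queries, and Bals,
Tinca and Nazari~\cite{BTN26} independently obtained $\wtO(n^{3/2})$. For
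general digraphs, a later version of~\cite{BTN26} gives a deterministic
algorithm with $O(n^{9/5}\log n)$ queries, and Fleischmann, Mukhopadhyay and
Sanyal~\cite{FMS26} give a randomised one with $\wtO(n^{5/3})$ queries.

\subsection{Our contribution}

We give an elementary proof of the main theorem of~\cite{FMS26}. The
statement below covers both their Theorem~1.2, on oriented graphs, and its
extension to digraphs with $2$-cycles in their Appendix~D.

\begin{theorem}[Push--relabel protocol]\label{thm:main}
Let $G$ be an unweighted digraph on $n$ vertices in which any two vertices are
joined by at most two arcs. A randomised algorithm that never errs decides
$s$--$t$ reachability in $G$ with $O(n^{5/3}\log^3 n)$ outgoing-cut queries,
both in expectation and with high probability.
\end{theorem}

As in~\cite{FMS26,BTN26}, we guess a direction for every pair of vertices and
correct the guess until each vertex has its true out-degree. This is a flow
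problem in which sending flow along an arc means reversing it. Both papers
hand the problem to a flow algorithm only after a separate approximation
stage, because the flow may use too many arcs to list. We run a flow algorithm
from the start and never list the arcs that a push reverses. The analysis
consists of one potential function, one union bound and the pigeonhole
principle, and it invokes no outside theorem.

\begin{remark}[Recent work]
An unpublished AI-generated manuscript~\cite{Dir26} reports the stronger bound
$\wtO(n^{3/2})$. As described in~\cite{FMS26,BTN26}, it relies on an
interior-point method and spectral sparsification. We do not match that bound.
Our algorithm is randomised, so it also does not subsume the deterministic
result of~\cite{BTN26}.
\end{remark}

\paragraph{Organisation.}
Section~\ref{sec:prelims} sets up the query primitives.
Section~\ref{sec:blueprint} presents the algorithm and derives
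Theorem~\ref{thm:main} from two lemmas about its push--relabel stage.
Section~\ref{sec:proofs} proves those lemmas.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Graph notation.}
The input $G$ has vertex set $V=\{1,\ldots,n\}$, where $n\ge2$, and has no
loops. For a digraph $D$ on $V$, let $F_D(S)$ be the number of arcs from $S$
to $V\setminus S$. A \emph{query} returns $F_G(S)$ for a set $S$ of our
choice. The \emph{skeleton} $H$ is the multigraph obtained by forgetting the
directions in $G$. It has $c_{uv}\in\{0,1,2\}$ edges between $u$ and $v$.

Given an orientation $D$ of $H$, the \emph{excess} of a vertex and of a set
are
\[
 e(v):=\deg_D^+(v)-\deg_G^+(v),\qquad e(S):=\sum_{v\in S}e(v).
\]
Reversing an arc $v\to w$ of $D$ moves one unit of excess from $v$ to $w$.
We always have $e(v)\le\deg_H(v)<2n$.

\begin{observation}[Cuts and excess]\label{obs:cut}
For every orientation $D$ of $H$ and every $S\subseteq V$,
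\[
 e(S)=F_D(S)-F_G(S).
\]
\end{observation}
\begin{proof}
In either digraph, the out-degrees of the vertices of $S$ add up to the number
of arcs leaving $S$ plus the number of edges of $H$ inside $S$. Subtract.
\end{proof}

\paragraph{Implicit orientations.}
We cannot afford to learn $H$, so we store $D$ in the following form, a small
variant of the representations in~\cite{FMS26,BTN26}.

\begin{definition}[Orientation rule]
An \emph{orientation rule} gives each pair $\{u,v\}$ of distinct vertices one
of the labels $u\to v$, $v\to u$ or \emph{split}, where the last is allowed
only if $c_{uv}=2$. In the \emph{induced orientation} $D$ of $H$, a split pair
has one arc in each direction. On any other pair, all $c_{uv}$ edges follow
the label.
\end{definition}

\paragraph{Counting, finding and reversing arcs.}
For $Y\subseteq V\setminus\{v\}$, the number of edges of $H$ between $v$ and
$Y$ is
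\begin{equation}\label{eq:count}
 c(v,Y)=F_G(\{v\})+F_G(Y)-F_G(Y\cup\{v\}),
\end{equation}
because the arcs that leave $Y\cup\{v\}$ cancel on the right.

\begin{lemma}[Bulk operations]\label{lem:ops}
Suppose we hold a rule inducing $D$. Let $v\in V$ and
$X\subseteq V\setminus\{v\}$, and let $a_1,\ldots,a_m$ be the arcs of $D$ from
$v$ to $X$, sorted by their heads.
\begin{enumerate}
\item We can compute $m$ with three queries. In particular, we can compute
      $e(v)$ with four.
\item Given $1\le k\le m$, we can find the head of $a_k$ with $O(\log n)$
      queries.
\item Given $1\le k\le m$, we can update the rule so as to reverse exactly
      $a_1,\ldots,a_k$, with $O(\log n)$ queries.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ consist of those $w\in X$ whose pair with $v$ is labelled $v\to w$.
Then $m$ equals $c(v,Y)$ plus the number of split pairs between $v$ and $X$,
so~\eqref{eq:count} computes it. For the excess, take $X=V\setminus\{v\}$ and
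subtract $F_G(\{v\})$.

For the second item, use the first to binary search for the shortest prefix of
$X$ that receives at least $k$ arcs from $v$. Its last vertex $w$ is the head
of $a_k$.

For the third, find this $w$ and assign the label $x\to v$ for every $x\in X$
with $x<w$. If $a_{k+1}$ exists and also has head $w$, then $D$ has two arcs
$v\to w$ and only one is to be reversed, so label $\{v,w\}$ split. Otherwise
label it $w\to v$.
\end{proof}

\begin{lemma}[Graph search]\label{lem:search}
Given a rule inducing $D$ and a vertex $v$, we can find all vertices reachable
from $v$ in $D$, with a path to each, using $O(n\log n)$ queries.
\end{lemma}
\begin{proof}
Run breadth-first search. To scan a vertex, repeatedly apply the first two
items of Lemma~\ref{lem:ops}, with $X$ the set of unreached vertices. Each
application reaches a new vertex or ends a scan, so there are at most $2n$ of
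them.
\end{proof}

\section{The Blueprint and the
\texorpdfstring{$\wtO(n^{5/3})$}{O\textasciitilde(n\textasciicircum(5/3))}
Query Protocol}\label{sec:blueprint}

Let $K:=\sum_v\max\{e(v),0\}$ denote the \emph{total excess} of the current
orientation. The protocol follows the three-part outline of~\cite{FMS26}.
\begin{enumerate}
\item \textbf{Reduction.} An orientation in which every excess is zero has the
      same reachability relation as $G$, so it is enough to find one and
      search it.
\item \textbf{Removing most of the excess.} Push--relabel with heights capped
      at $R$ brings $K$ down to $2n^2/R^2$, using $\wtO(nR)$ queries.
\item \textbf{Removing the rest.} Each remaining unit costs one graph search.
\end{enumerate}

\paragraph{Comparison to~\cite{FMS26}.}
In the second part, that paper computes a fractional orientation by optimistic
mirror descent and rounds it bit by bit. Each bit requires a nearly balanced
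orientation, which is obtained from connectivity certificates, random
sampling, cut counting and the max-flow min-cut theorem. The remaining error
is $O(n^{4/3})$, so the third part needs the blocking-flow algorithm
of~\cite{ASW25}. Algorithm~\ref{alg:push} below replaces all of these. It
stays integral, and it leaves so little error, $O(n^{2/3})$, that the repair
is immediate.

\paragraph{Sources of the ideas.}
The reduction is that of~\cite{FMS26,BTN26}. The fact behind it appears
in~\cite{GKMM26}, and orientations with prescribed degrees are a classical
subject~\cite{Hak65}. Push--relabel is due to Goldberg and
Tarjan~\cite{GT88}. Excess scaling, the rule of selecting the lowest vertex
with large excess, and the potential in Claim~\ref{clm:steps} are due to Ahuja
and Orlin~\cite{AO89}. The thin-layer argument for Lemma~\ref{lem:left} is
that of Even and Tarjan~\cite{ET75}. Capping the labels and finishing with
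augmenting paths appears in~\cite{AO91}, and capped heights are combined with
excess scaling in~\cite{HRW17}. Sampling increments in order to notice large
counters is a standard device (see, for example,~\cite{EV02}), and the acyclic
algorithms of~\cite{KPS26,BTN26} solve a related tracking problem
deterministically. What we add is the use of bulk reversals as pushes, and the
observation that one sample per push keeps excess scaling efficient.

\subsection{Reduction to matching the out-degrees}

\begin{lemma}[Zero excess preserves reachability]\label{lem:reduction}
If $e(v)=0$ for all $v$, then $t$ is reachable from $s$ in $D$ if and only if
it is reachable from $s$ in $G$.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:cut}, $F_D=F_G$. In any digraph, the vertices
reachable from $s$ form the smallest set that contains $s$ and has cut value
zero.
\end{proof}

\subsection{Removing most of the excess by push--relabel}

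Fix an integer $1\le R\le n$. Every vertex $v$ has a \emph{height}
$h(v)\in\{0,\ldots,R\}$, and $V_i$ denotes the set of vertices of height $i$,
with $V_{-1}=\emptyset$. A vertex with large excess passes $\Delta$ units to
the level below, and rises when it runs out of arcs along which to do so. The
scale $\Delta$ halves from one phase to the next.

A push does not reveal which vertices received the excess. We therefore work
with marks that may be out of date. To \emph{inspect} a vertex $w$ is to
compute $e(w)$, mark $w$ if
\[
 h(w)<R\quad\text{and}\quad e(w)\ge\Delta,
\]
and unmark it otherwise. Marks change only through inspections.

\begin{algorithm}[H]
\caption{Push--relabel with one sample per push}\label{alg:push}
Direct every pair from its smaller vertex to its larger one, and set all
heights to $0$.

\smallskip
For $\Delta=2^{\lceil\log_2n\rceil},\ldots,4,2,1$, run the following
\emph{phase}. First inspect every vertex. Then, as long as some vertex is
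marked, perform the following \emph{step}.
\begin{enumerate}
\item \textbf{Select} a marked vertex $v$ of least height. Let $m$ be the
      number of arcs from $v$ to $V_{h(v)-1}$.
\item \textbf{Push:} reverse the first $k=\min\{m,\Delta\}$ of these arcs.
\item \textbf{Relabel:} if $k<\Delta$, increase $h(v)$ by one.
\item \textbf{Inspect} $v$. If $k>0$, also choose one of the $k$ reversed arcs
      uniformly at random and inspect its other endpoint.
\end{enumerate}
\end{algorithm}

\paragraph{Implementation using cut queries.}
By Lemma~\ref{lem:ops}, an inspection costs $O(1)$ queries and a step costs
$O(\log n)$. To sample a reversed arc, draw $r$ uniformly from
$\{1,\ldots,k\}$ and locate the head of $a_r$ just before reversing
$a_1,\ldots,a_k$.

The two guarantees below are proved in Section~\ref{sec:proofs}.

\begin{lemma}[Leftover excess]\label{lem:left}
Algorithm~\ref{alg:push} always terminates, and it ends with $K\le2n^2/R^2$.
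\end{lemma}

\begin{lemma}[Cost of push--relabel]\label{lem:cost}
Algorithm~\ref{alg:push} makes $O(nR\log^3n)$ queries in expectation and, for
any constant $\gamma\ge1$, with probability at least $1-5n^{-\gamma}$.
\end{lemma}

\subsection{Removing the rest by reversing paths}

\begin{lemma}[Exact repair]\label{lem:repair}
A rule with total excess $K$ can be turned deterministically into one in which
every excess is zero, using $O((K+1)\,n\log n)$ queries.
\end{lemma}
\begin{proof}
Compute all excesses. If some $v$ has $e(v)>0$, find the set $S$ of vertices
reachable from $v$ by Lemma~\ref{lem:search}. No arc of $D$ leaves $S$, so
$e(S)=-F_G(S)\le0$ by Observation~\ref{obs:cut}. Hence some $w\in S$ has
$e(w)<0$. Reverse the path from $v$ to $w$, one arc at a time, using
Lemma~\ref{lem:ops}. This moves one unit of excess from $v$ to $w$ and lowers
the total excess by one, at a cost of $O(n\log n)$ queries. After $K$ rounds
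no excess is positive. Since $e(V)=0$, all excesses are then zero.
\end{proof}

\subsection{The resulting query bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:push}, repair the rule by Lemma~\ref{lem:repair}, and
search from $s$ by Lemma~\ref{lem:search}. By Lemma~\ref{lem:reduction}, the
answer is correct whatever the random choices were. By Lemmas~\ref{lem:left}
and~\ref{lem:cost}, the number of queries is
\[
 O\Bigl(nR\log^3n+\frac{n^2}{R^2}\cdot n\log n\Bigr)
\]
in expectation and with high probability. Take $R=\lceil n^{2/3}\rceil$.
\end{proof}

\section{Deferred Proofs for the Push--Relabel Stage}\label{sec:proofs}

\subsection{Invariants and the number of steps}

\begin{claim}[Invariants]\label{clm:inv}
The following hold before and after every step.
\begin{enumerate}
\item[(a)] Every marked vertex $v$ has $h(v)<R$ and $e(v)\ge\Delta$. In
           particular, no height ever exceeds $R$.
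\item[(b)] Every vertex of positive height has nonnegative excess.
\item[(c)] Every arc $u\to w$ of $D$ has $h(w)\ge h(u)-1$.
\end{enumerate}
\end{claim}
\begin{proof}
Only the selected vertex loses excess or gains height in a step. It is
inspected afterwards, which gives~(a). It has excess at least $\Delta$ and
loses at most $\Delta$, which gives~(b). For~(c), a newly reversed arc points
upwards. Raising $v$ could violate~(c) only on an arc from $v$ to the level
below it, and $v$ is raised only when all such arcs have just been reversed.
\end{proof}

\begin{claim}[Number of steps]\label{clm:steps}
Let $M\ge1$. Suppose that throughout the phase with scale $\Delta$, every
vertex of height less than $R$ has excess at most $M\Delta$. Then the phase
has at most $(2M+1)nR$ steps. In particular, no phase has more than $5n^2R$
steps.
\end{claim}
\begin{proof}
Consider the potential
\[
 \Phi:=\sum_{v:\,h(v)<R}h(v)\,e(v).
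\]
It is nonnegative by Claim~\ref{clm:inv}(b), and it is at most $nRM\Delta$
when the phase begins. There are at most $nR$ relabels, and each increases
$\Phi$ by at most $M\Delta$; a vertex that reaches height $R$ simply takes its
nonnegative term out of the sum. Each reversed arc moves one unit of excess
down one level and so decreases $\Phi$ by one. The phase therefore reverses at
most $2nRM\Delta$ arcs.

A step without a relabel reverses exactly $\Delta$ arcs, so there are at most
$2MnR$ such steps, in addition to the at most $nR$ steps with a relabel. The
last assertion follows because $M=2n$ is always admissible.
\end{proof}

\subsection{The leftover excess}

\begin{proof}[Proof of Lemma~\ref{lem:left}]
The algorithm terminates by Claim~\ref{clm:steps}. In the last phase
$\Delta=1$, so a step reverses at most one arc and inspects every vertex that
it affects. The marks are thus always up to date, and at the end every vertex
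of positive excess lies in $V_R$. By Claim~\ref{clm:inv}(b), every vertex of
negative excess lies in $V_0$.

For $1\le i\le R$, the set $S_i:=V_i\cup\cdots\cup V_R$ therefore has
$e(S_i)=K$. By Claim~\ref{clm:inv}(c), every arc leaving $S_i$ goes from $V_i$
to $V_{i-1}$. Observation~\ref{obs:cut} now gives
\[
 K=e(S_i)\le F_D(S_i)\le2\,|V_i|\,|V_{i-1}|
 \le\tfrac12\bigl(|V_i|+|V_{i-1}|\bigr)^2 .
\]
The $R$ quantities $|V_i|+|V_{i-1}|$ sum to at most $2n$, so one of them is at
most $2n/R$. Hence $K\le2n^2/R^2$.
\end{proof}

\subsection{The sampling guarantee}

It remains to show that one sample per push keeps the excesses within a
logarithmic factor of $\Delta$. Fix a constant $\gamma\ge1$ and put
$L:=\lceil(\gamma+5)\ln n\rceil$.

\begin{claim}[Excesses stay small]\label{clm:small}
With probability at least $1-5n^{-\gamma}$, the hypothesis of
Claim~\ref{clm:steps} holds in every phase with $M=4L+2$.
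\end{claim}
\begin{proof}
Say that a step \emph{hits} $w$ if it reverses an arc into $w$. A hit
increases $e(w)$ by at most two. Call the hit \emph{unnoticed} if $w$ is not
inspected in that step. The sample is drawn with fresh randomness from at most
$\Delta$ arcs. So, conditioned on everything before the draw, a hit is
unnoticed with probability at most $1-1/\Delta$.

Fix a phase, a vertex $w$ and an index $j$. The probability that the hits on
$w$ numbered $j,\ldots,j+L\Delta-1$ in this phase all occur and all go
unnoticed is at most
\[
 (1-1/\Delta)^{L\Delta}\le\exp(-L)\le n^{-\gamma-5}.
\]
There are at most $n$ phases and $n$ vertices, and Claim~\ref{clm:steps}
leaves at most $5n^3$ possible values of $j$. Thus, with probability at least
$1-5n^{-\gamma}$, no vertex has $L\Delta$ consecutive unnoticed hits in any
phase. Assume this from now on.

Let $w$ be an unmarked vertex of height less than $R$. At its last inspection
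it had excess less than $\Delta$, and it has since been hit at most
$L\Delta-1$ times. Both now and after one further hit, it therefore satisfies
\begin{equation}\label{eq:unmarked}
 e(w)<(2L+1)\Delta.
\end{equation}
Since we select a lowest marked vertex and push downwards, only such vertices
are ever hit. So no hit takes an excess above $(2L+1)\Delta$.

Finally, consider the vertices of height less than $R$ when a phase begins. In
the first phase their excesses are less than $2n\le2\Delta$. In a later phase
they were all unmarked at the end of the previous phase, whose scale was
$2\Delta$, so~\eqref{eq:unmarked} bounds their excesses by $(4L+2)\Delta$.
This bound therefore holds throughout the phase.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
There are $O(\log n)$ phases. Each costs $O(n)$ queries for its initial
inspections and $O(\log n)$ queries per step. By Claims~\ref{clm:steps}
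and~\ref{clm:small}, with probability at least $1-5n^{-\gamma}$ every phase
has $O(nR\log n)$ steps, for a total of $O(nR\log^3n)$ queries. By the last
assertion of Claim~\ref{clm:steps}, the total never exceeds $O(n^2R\log^2n)$.
The remaining outcomes thus add only $O(nR\log^2n)$ to the expectation.
\end{proof}

\section{AI Disclosure}

The algorithm, its analysis and this text were produced by an AI model
(Claude). The proofs have not been refereed or formally verified. The
$\wtO(n^{5/3})$ bound is due to~\cite{FMS26}; only the proof given here is
offered as new.

{\small
\begin{thebibliography}{GKMM26}

\bibitem[AO89]{AO89}
R.~K. Ahuja and J.~B. Orlin.
A fast and simple algorithm for the maximum flow problem.
\emph{Operations Research}, 37(5):748--759, 1989.

\bibitem[AO91]{AO91}
R.~K. Ahuja and J.~B. Orlin.
Distance-directed augmenting path algorithms for maximum flow and parametric
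maximum flow problems.
\emph{Naval Research Logistics}, 38(3):413--430, 1991.

\bibitem[ASW25]{ASW25}
A.~Anand, T.~Saranurak and Y.~Wang.
Deterministic edge connectivity and max flow using subquadratic cut queries.
In \emph{SODA}, pages 124--142, 2025.

\bibitem[BTN26]{BTN26}
B.~Bals, M.~Tinca and Y.~Nazari.
Reachability with subquadratic cut queries on directed graphs.
arXiv:2607.26630, July 2026; revised November 2026.

\bibitem[Dir26]{Dir26}
Directed reachability from cut queries in $\wtO(n^{3/2})$ queries.
Unpublished manuscript, August 2026.
\url{https://yangpliu.github.io/repo/directed-reachability-cut-queries/paper.pdf}.

\bibitem[ET75]{ET75}
S.~Even and R.~E. Tarjan.
Network flow and testing graph connectivity.
\emph{SIAM Journal on Computing}, 4(4):507--518, 1975.

\bibitem[EV02]{EV02}
C.~Estan and G.~Varghese.
New directions in traffic measurement and accounting.
In \emph{SIGCOMM}, 2002.

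\bibitem[FMS26]{FMS26}
H.~Fleischmann, S.~Mukhopadhyay and S.~Sanyal.
A simple subquadratic cut query protocol for directed reachability.
arXiv:2611.06906, 2026.

\bibitem[GKMM26]{GKMM26}
P.~Ghosh, S.~Kuchlous, S.~Mehra and S.~Mukhopadhyay.
The power of the score sequence of a tournament.
In \emph{ESA}, pages 156:1--156:19, 2026.

\bibitem[GT88]{GT88}
A.~V. Goldberg and R.~E. Tarjan.
A new approach to the maximum-flow problem.
\emph{Journal of the ACM}, 35(4):921--940, 1988.

\bibitem[Hak65]{Hak65}
S.~L. Hakimi.
On the degrees of the vertices of a directed graph.
\emph{Journal of the Franklin Institute}, 279(4):290--308, 1965.

\bibitem[HRW17]{HRW17}
M.~Henzinger, S.~Rao and D.~Wang.
Local flow partitioning for faster edge connectivity.
In \emph{SODA}, 2017. arXiv:1704.01254.

\bibitem[Jia21]{Jia21}
H.~Jiang.
Minimizing convex functions with integral minimizers.
In \emph{SODA}, pages 976--985, 2021.

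\bibitem[KPS26]{KPS26}
S.~Khanna, A.~Putterman and J.~Song.
Reachability in directed acyclic graphs with near-linear cut queries.
arXiv:2607.21390, 2026.

\bibitem[RSW18]{RSW18}
A.~Rubinstein, T.~Schramm and S.~M. Weinberg.
Computing exact minimum cuts without knowing the graph.
In \emph{ITCS}, pages 39:1--39:16, 2018.

\end{thebibliography}
}

\end{document}
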